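\documentclass[12pt,twoside]{article}
\usepackage[T1]{fontenc}
\usepackage[french,english]{babel}
\usepackage{amsmath,amssymb,a4,enumerate,theorem}

\newtheorem{The}{Theorem}
\newtheorem{Pro}[The]{Proposition}
\newtheorem{Cor}[The]{Corollary}
\newtheorem{Lem}[The]{Lemma}
\theorembodyfont{\upshape}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}

\newcommand{\Proof}{\noindent{\it Proof:}\ }
\newcommand{\Eproof}{\hfill$\square$\medskip}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\Af}{\mathbb A}
\newcommand{\OO}{\mathcal O}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\Mb}{\overline M}
\newcommand{\Gb}{\overline G}
\newcommand{\cGb}{\overline{\mathcal G}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Ord}{\operatorname{Ord}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\PGL}{\operatorname{PGL}}

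\begin{document}

\title{Reduction modulo $p$ of the moduli space of stable $d$-gonal curves
and inequalities of Cornalba--Harris--Xiao type}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\selectlanguage{french}
\begin{abstract}
On d\'etermine tous les triplets $(g,d,p)$ pour lesquels l'adh\'erence du lieu
$d$-gonal dans l'espace des courbes stables de genre $g$ commute \`a la
r\'eduction modulo $p$. Ce sont exactement ceux pour lesquels toute
in\'egalit\'e locale de type Cornalba--Harris--Xiao passe de la
caract\'eristique r\'esiduelle $0$ \`a la caract\'eristique r\'esiduelle $p$.
\end{abstract}

\selectlanguage{english}
\begin{abstract}
We determine all triples $(g,d,p)$ for which the closure of the $d$-gonal locus
in the moduli space of stable curves of genus $g$ commutes with reduction
modulo $p$. These are exactly the triples for which every local inequality of
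Cornalba--Harris--Xiao type passes from residue characteristic $0$ to residue
characteristic $p$. In the other cases the reduction acquires irreducible
components made up entirely of singular curves, and their number grows faster
than any power of $g$.
\end{abstract}

{\def\thefootnote{\relax}
\footnotetext{{\bf Math. Subj. Class.}: 14H10, 14H51, 14H30, 14G20, 14D15.}
\footnotetext{{\bf Keywords}: gonality, stable curves, moduli space,
inseparable covers, formal patching.}}

\tableofcontents

\section{Introduction}

Let $\cC$ be a stable curve of genus $g\ge2$ over a discrete valuation ring,
with smooth generic fibre, and let $\delta_s$ be the sum of the thicknesses of
the nodes of its special fibre. Write $\lambda$ for the Hodge line bundle. If
the generic fibre is hyperelliptic, its discriminant defines a rational section
$\Lambda$ of $\lambda^{\otimes 8g+4}$, and the inequality of Cornalba, Harris
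\cite{CH} and Xiao \cite{Xi} has the local form
\begin{equation}\label{chx}
\Ord_s(\Lambda)\ge g\,\delta_s .
\end{equation}
This is due to Kausz \cite{Ka} when $2$ is invertible and to Maugeais \cite{Ma}
in general. Maugeais deduces (\ref{chx}) from the case of residue
characteristic $0$ by means of a geometric theorem: a stable reduction of a
hyperelliptic curve can always be smoothed to a hyperelliptic curve in equal
characteristic. Our aim is to decide, for every gonality, every genus and every
prime, whether the same is true.

Let $d\ge2$. For a scheme $S$, let $G_{g,d,S}\subset M_{g,S}$ be the closed
locus of smooth curves having a nonconstant map of degree at most $d$ to
$\PP^1$ over an algebraically closed field. Let $\Gb_{g,d,S}$ be its closure in
$\Mb_{g,S}$. The question is whether one has the equality of sets
\begin{equation}\label{eq}
\Gb_{g,d,\ZZ}\times\Spec\FF_p=\Gb_{g,d,\FF_p}.
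\end{equation}
It holds for $d=2$ by \cite{Ma}. For $p>d$ it is a consequence of the theory of
admissible covers (\cite{HM}, \cite{We}). For $p\le d$ a cover can become
inseparable on a component of the reduction, and that theory does not apply.
The complete answer is as follows.

\begin{The}\label{main}
Let $g\ge2$, $d\ge2$, and let $p$ be a prime. The equality {\rm(\ref{eq})}
fails in the following cases, and only in these:
\begin{center}
\begin{tabular}{l|l}
$p=2$ & $d\ge4$ and $g\ge 2d+1$;\\
$p=3$ & $d\ge3$ and $g\ge 2d+2$, or $d\ge9$ and $g=2d+1$;\\
$p\ge5$ & $d\ge p$ and $g\ge2d+1$.
\end{tabular}
\end{center}
\end{The}

Thus whether a stable curve is a limit of $d$-gonal curves can depend on the
characteristic of the smoothing. The first two examples are simple to state.

\begin{Cor}\label{examples}
Let $k$ be an algebraically closed field of characteristic $p$.
\begin{enumerate}[\rm(1)]
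\item If $p=3$, every stable curve over $k$ formed by a projective line with
four tails of genus $2$ is the reduction of a smooth curve of characteristic
$0$ and gonality at most $3$. The general such curve is not a limit of smooth
curves of characteristic $3$ and gonality at most $3$.
\item If $p=2$, the same holds for a line with three tails of genus $3$, with
gonality at most $4$.
\end{enumerate}
\end{Cor}

Theorem \ref{main} gives the exact range of validity of the argument which
proves (\ref{chx}). Let $\cGb$ be the reduced closure of $G_{g,d,\QQ}$ in the
stack of stable curves over $\ZZ_{(p)}$, and let $\cG\subset\cGb$ be the open
substack of smooth curves. Let $\Lambda\in H^0(\cG,\lambda^{\otimes a})$ and
$b\in\ZZ$. For $\ell=0$ or $p$, we say that $\Ord_s(\Lambda)\ge b\delta_s$
{\it holds in residue characteristic $\ell$} if it holds for all stable curves
whose generic fibre lies in $\cG_\QQ$, over all discrete valuation rings of
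residue characteristic $\ell$.

\begin{The}\label{transfer}
The following conditions on $(g,d,p)$ are equivalent.
\begin{enumerate}[\rm(1)]
\item For all $a$, $b$ and $\Lambda$, if $\Ord_s(\Lambda)\ge b\delta_s$ holds in
residue characteristic $0$, then it holds in residue characteristic $p$.
\item The triple $(g,d,p)$ does not occur in the table of Theorem \ref{main}.
\end{enumerate}
\end{The}

We call {\it exceptional} an irreducible component of
$\cGb\times\Spec\overline\FF_p$ which contains no smooth curve. The equality
(\ref{eq}) fails exactly when there is such a component, and in large genus
there are then many.

\begin{The}\label{count}
Fix $d\ge3$ and $p\le d$, with $(d,p)\ne(3,2)$. As $g\to\infty$, the number of
exceptional components grows faster than any power of $g$.
\end{The}

Here is the idea of the proofs. To exclude exceptional components, we count the
moduli of degenerate covers. Each node of the target costs one parameter. An
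inseparable component gives some back, but only if its nodes lie over at least
three nodes of the target. This count suffices in all the cases where
(\ref{eq}) holds. In particular it gives a proof of the case $d=2$ which uses
no lifting of torsors.

To construct exceptional components, we start from a rational function in
characteristic $0$ whose reduction is purely inseparable and whose critical
points remain distinct. Around each critical point there is a disc on which
the reduction is separable. We create genus in these discs by identifying
points with the same image, and then deform the resulting nodal cover by formal
patching. The special fibres remain singular, and yet they have as many moduli
as the $d$-gonal locus itself.

Abramovich and Oort \cite{AO} proposed to compactify Hurwitz schemes over $\ZZ$
by taking such closures, and examined double covers in characteristic $2$; see
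Remark \ref{remAO}. The picture of an inseparable component carrying separable
tails comes from Raynaud \cite{Ra} and Henrio \cite{He}. Brezner and Temkin
\cite{BT} give a lifting criterion for minimally wild covers, whose conditions
differ in equal and in mixed characteristic. Osserman studied the deformations
of covers with prescribed ramification \cite{Os1}, on which Lemma \ref{one} is
modelled, and the specialization of rational functions with given critical
points to inseparable maps \cite{Os2}. We do not list all the exceptional
components, nor compute their multiplicities.

Section 2 reduces Theorem \ref{main} to the existence of exceptional components
and deduces Theorem \ref{transfer} from it. Section 3 contains the count of
parameters, and Section 4 the lifting theorem. The proofs are completed in
Section 5. The two appendices give the rational functions to which the lifting
theorem is applied.
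\medskip

\noindent{\bf Convention}
Throughout, $k$ is an algebraically closed field of characteristic $p$. Since
the statements are invariant under extension of $k$, we take it uncountable.
The letter $R$ denotes a complete discrete valuation ring of characteristic $0$
with residue field $k$, fraction field $K$ and valuation $\nu$; we replace it by
a finite extension whenever needed. The ramification index of a finite map of
smooth curves at a point, separable or not, is the multiplicity of that point in
its fibre. We put
$$N=2g+2d-5.$$

\section{Reduction to the study of the exceptional components}

\subsection{The special fibre of $\cGb$}

We use two classical facts. If $g\le2d-2$, every smooth curve of genus $g$ has a
pencil of degree $d$, in any characteristic \cite{KL}. In that case (\ref{eq})
holds and there is no exceptional component. If $g\ge2d-2$, then $G_{g,d,\QQ}$
is geometrically irreducible of dimension $N$ (\cite{ACG}, Chapter XXI). By
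flatness, $\cGb_k$ is then of pure dimension $N$.

\begin{Lem}\label{red}
Assume $g\ge 2d-2$. The equality {\rm(\ref{eq})} fails if and only if there is
an exceptional component. The exceptional components are the irreducible closed
subsets of $\cGb_k$ of dimension $\ge N$ contained in the boundary of $\Mb_{g,k}$.
\end{Lem}

\Proof The second assertion follows from purity. The left side of (\ref{eq}) is
the union of $\cGb_{\FF_p}$ and $\Gb_{g,d,\FF_p}$. As $G_{g,d,\ZZ}$ is closed in
$M_{g,\ZZ}$, a component of $\cGb_k$ which is not exceptional lies in
$\Gb_{g,d,k}$. On the other hand $\dim G_{g,d,k}\le N$ (see Remark \ref{smooth}).
So the boundary of $\Gb_{g,d,k}$ has dimension less than $N$, and contains no
exceptional component. \Eproof

Recall also that every point of $\cGb(k)$ is the special fibre of a stable curve
over some $R$, with generic fibre in $\cG_\QQ$. Indeed, after base change to the
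Witt ring of $k$, the spectrum of the complete local ring at this point contains
an integral curve which lies neither in the boundary nor in the special fibre.
It suffices to normalize this curve.

\subsection{Proof of Theorem \ref{transfer}}

We admit Theorem \ref{main}. By Lemma \ref{red}, we must show that condition (1)
holds if and only if there is no exceptional component.

Suppose there is none. The argument is then that of \cite{Ma}, Section 2.2.
Choose a normal integral scheme $W$, finite and surjective over $\cGb$. Let
$\delta$ be the boundary divisor, and regard $\Lambda$ as a rational section of
$\lambda^{\otimes a}(-b\delta)$ on $W$. It is regular at the points of
codimension $1$ and characteristic $0$, by the hypothesis applied to their local
rings. A point of codimension $1$ and characteristic $p$ lies over a generic
point of $\cGb_{\FF_p}$, hence over $\cG$, so $\Lambda$ is regular there too. By
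normality it is regular on $W$. Every morphism from a trait to $\cGb$ lifts to
$W$ after extension, and the inequality follows.

Suppose now that $Z$ is an exceptional component. Let $V\subset\overline V$ be
the images of $\cG\subset\cGb$ in the coarse moduli scheme over $\ZZ_{(p)}$, and
let $V_0$ be the schematic closure of $V\times\Spec\FF_p$ in $\overline V$. The
image of $Z$ is not contained in $V_0$. For suitable $a,b>0$, the sheaf
$\lambda^{\otimes a}(-b\delta)$ descends to an ample sheaf on $\overline V$
\cite{Kn}. After passing to a power, it has a section $F$ which vanishes on $V_0$
but not at some point $z\in Z(k)$. Then $\Lambda=F/p$ is regular on $V$, and
$\Ord_s(\Lambda)\ge b\delta_s$ holds in residue characteristic $0$. For a stable
curve over $R$ with special fibre $z$ and generic fibre in $\cG_\QQ$, we have
$\Ord_s(\Lambda)=b\delta_s-\nu(p)<b\delta_s$. \Eproof

\section{Semistable curves with a pencil}

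\subsection{Partial covers}

It is important to discard the rational trees of an admissible cover, because
they carry parameters which the stable curve does not see. This leads to the
following notion.

\begin{Def}
A {\it partial cover} is a finite surjective morphism $f:Y\to X$ of connected
projective nodal curves over $k$, together with finitely many marked smooth
points of $Y$, such that:
\begin{enumerate}[(a)]
\item $X$ has arithmetic genus $0$;
\item each node $P$ of $Y$ maps to a node of $X$, and the two branches at $P$ map
to the two different branches at $f(P)$ with the same ramification index $e(P)$;
\item $Y$ is obtained from a stable marked curve, its {\it stable model}, by
replacing some nodes with chains of unmarked projective lines.
\end{enumerate}
A smooth point of $Y$ is allowed to map to a node of $X$. By (a) and (b), the
components $Y_v$ of $Y$ are smooth. Let $g_v$ be the genus of $Y_v$ and $n_v$ the
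number of nodes on it. Let $d_v$ and $i_v$ be the degree and the inseparable
degree of $Y_v\to f(Y_v)$. We put
$$\deg f=\sum_v d_v-\sum_P e(P),\qquad
\varepsilon_v=\Bigl(1-\frac1{i_v}\Bigr)\Bigl(\sum_{P\in Y_v}e(P)-2d_v\Bigr),$$
where $P$ runs over nodes.
\end{Def}

If the nodes on $Y_v$ lie over $\mu_v$ distinct nodes of $X$, the sum of their
indices is at most $\mu_vd_v$. Hence
\begin{equation}\label{eps}
\varepsilon_v\le(d_v-d_v/i_v)(\mu_v-2).
\end{equation}

Consider a node of the stable model whose two branches lie on the same
component. It gives a chain of lines in $Y$ with both ends on one component
$Y_v$. We call this node {\it long} if the two ends lie over different nodes of
$X$. To {\it cut} it is to delete the chain, mark its two ends on $Y_v$, and
replace $X$ by the image of what remains. The result is again a partial cover.

\begin{Lem}\label{degree}
Let $f:Y\to X$ be a partial cover.
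\begin{enumerate}[\rm(1)]
\item For every component $X_0$ of $X$, one has
$\sum_{f(Y_v)=X_0}d_v\le\deg f$.
\item Cutting a long node lowers the degree by at least $1$.
\end{enumerate}
\end{Lem}

\Proof Assign each node of $Y$ to that one of its two components whose image is
farther from $X_0$ in the dual tree of $X$. A component over $X_0$ receives no
node. The nodes received by any other component $Y_u$ lie over one and the same
node of $X$, so their indices add up to at most $d_u$. This proves (1).

For (2), take $X_0=f(Y_v)$. All the nodes of the chain, including its two ends,
are assigned to lines of the chain. The image of the chain is a walk in a tree
which leaves $X_0$ by one edge and returns by another. So some line of the chain
lies over $X_0$. Therefore the sum of the degrees of the lines of the chain
exceeds the sum of the indices of its nodes. \Eproof

Call a component of $X$ {\it superfluous} if it has exactly two nodes and every
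component of $Y$ over it is a line of a chain, mapped by $x\mapsto x^e$ for some
$e$, the nodes being at $0$ and $\infty$ on both curves. Contracting it, together
with the lines over it, gives a partial cover with the same degree and the same
stable model. A partial cover without superfluous components is {\it minimal}.

\begin{Lem}\label{exist}
Every curve $C\in\cGb(k)$ is the stable model of a partial cover of degree at
most $d$, without marked points.
\end{Lem}

\Proof The curve $C$ is the stable reduction of a smooth curve with a map of
degree $d'\le d$ to $\PP^1$. We use the simultaneous semistable reduction
theorem (\cite{ABBR}, Theorem A): a finite morphism of smooth projective curves
over a complete algebraically closed valued field admits a skeleton of the
target whose inverse image is a skeleton of the source, and it induces a finite
harmonic morphism of the corresponding metrized complexes. This gives a finite
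morphism $Y\to X$ which satisfies (a) and (b), such that the inverse image of
every node consists of nodes, and $Y$ has stable model $C$. The count in the
proof of Lemma \ref{degree} gives $\sum d_v-\sum e(P)=d'$.

Now delete, one at a time, the smooth rational components meeting the rest of
the curve in a single point, replacing $X$ by the image of what remains. If
$Y_u$ is such a component and $P$ its node, then $d_u\ge e(P)$, so the degree does
not increase. At the end (c) holds. \Eproof

\subsection{Counting parameters}

\begin{Lem}\label{one}
Fix points $y_1,\dots,y_n$ of $\PP^1_k$, not necessarily distinct. Consider
smooth curves $D$ of genus $h$ with distinct points $x_1,\dots,x_n$ and a map
$f:D\to\PP^1_k$ of degree $l$ and inseparable degree $i$, which sends $x_j$ to
$y_j$ with index $e_j$. These data depend on at most
$$2h-2+n+\frac{2l-\sum e_j}{i}$$
parameters.
\end{Lem}

\Proof Suppose $i=1$. The differential of $f$ gives an injection
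$$T_D\bigl(-\textstyle\sum x_j\bigr)\longrightarrow
f^*T_{\PP^1}\bigl(-\sum e_jx_j\bigr).$$
The first order deformations of $(D,x_j,f)$ which preserve the conditions
$f^*y_j\ge e_jx_j$ are the sections of its cokernel. This cokernel has length
$2h-2+n+2l-\sum e_j$. In general $f$ is the composite of the relative Frobenius
of degree $i$ and a separable map of degree $l/i$ with indices $e_j/i$. Twisting
by Frobenius does not change dimensions, so the first case applies. \Eproof

The {\it type} of a partial cover consists of the dual graphs of $Y$ and $X$,
the map between them, the distribution of the marked points, and the integers
$g_v,d_v,i_v,e(P)$.

\begin{Pro}\label{dim}
Fix a type of minimal partial cover, in which $Y$ has arithmetic genus $g'$ and
$r$ marked points, and $X$ has $E$ nodes. The stable models of the covers of this
type form a constructible set of dimension at most
$$2g'+2\deg f-5+r-E+\sum_v\varepsilon_v .$$
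\end{Pro}

\Proof Let $X_w$ be a component of $X$, with $m_w$ nodes, and identify it with
$\PP^1_k$. Consider the data formed by these $m_w$ points and by the components
$Y_v$ over $X_w$, with their nodes, their $r_v$ marked points and their maps to
$\PP^1_k$. These data form a family of finite type. By Lemma \ref{one} its
dimension is at most
\begin{equation}\label{local}
m_w+\sum_{f(Y_v)=X_w}\Bigl(2g_v-2+n_v+r_v+2d_v-\sum_{P\in Y_v}e(P)
+\varepsilon_v\Bigr).
\end{equation}

The group $\PGL_2(k)$ acts on these data without changing the pointed curves
$Y_v$. We claim that the stabilizers are finite. Otherwise the group $H$ of
compatible automorphisms of $X_w$ and of the $Y_v$, fixing all nodes and marked
points, would be infinite. For each $v$, the action of $H$ on $Y_v$ has finite
kernel. So $Y_v$ is a line of a chain, and $H$ acts on it through the whole
multiplicative group. An equivariant map from this line to $\PP^1$ is a monomial
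in suitable coordinates. The nodes on $X_w$ are then exactly the two fixed
points, and $X_w$ is superfluous. This proves the claim.

We may therefore subtract $3$ from (\ref{local}) before summing over $w$. The
result follows from
$$\sum_w(m_w-3)=-E-3,\qquad \sum_v(2g_v-2+n_v)=2g'-2,$$
$$\sum_v\Bigl(2d_v-\sum_{P\in Y_v}e(P)\Bigr)=2\deg f .$$
\Eproof

\begin{Rem}\label{smooth}
If $Y$ is smooth, then $E=0$ and $\varepsilon_v\le0$. This gives
$\dim G_{g,d,k}\le N$.
\end{Rem}

\subsection{The cases without exceptional component}

\begin{Pro}\label{good}
Every curve in an exceptional component has at least three nodes. There is no
exceptional component in any of the following cases:
\begin{enumerate}[\rm(1)]
\item $g\le2d$;
\item $p>d$;
\item $p=2$ and $d\le3$;
\item $p=3$, $d\le8$ and $g=2d+1$.
\end{enumerate}
\end{Pro}

\Proof Let $Z$ be an exceptional component, so that $g>2d-2$ and $\dim Z=N$. Let
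$n\ge1$ be the number of nodes of its general member. For each $C\in Z(k)$ with
$n$ nodes, take a partial cover as in Lemma \ref{exist}, cut all its long nodes,
and contract the superfluous components. There are countably many types and $k$
is uncountable. So we obtain the same type, and the same number $c$ of cuts, on
a dense subset $Z'$ of $Z$.

For this type we have $g'=g-c$, $r=2c$ and $\deg f\le d-c$. Proposition
\ref{dim} gives $N\le N-2c-E+\sum\varepsilon_v$. Moreover $c\ge1$ or $E\ge1$,
because $n\ge1$. Thus
\begin{equation}\label{key}
0<2c+E\le\sum_v\varepsilon_v .
\end{equation}
A line of a chain has $\mu_v\le2$. Any other component has $\mu_v\le n-c$, since
each remaining node of $C$ accounts for at most one node of $X$ on $f(Y_v)$. By
(\ref{eps}) and (\ref{key}), some component has $i_v>1$ and $\mu_v\ge3$. Hence
\begin{equation}\label{three}
n-c\ge3 ,
\end{equation}
which proves the first assertion. We now exclude the four cases.

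(1) Here $N\ge3g-5$, so $n\le2$.

(2) By Lemma \ref{degree} we have $d_v\le d<p$, so $i_v=1$ for all $v$.

(3) A component with $i_v>1$ has $d_v=i_v=2$, and there is at most one of these
over each $X_w$. By (\ref{eps}),
$$\sum_v\varepsilon_v\le\sum_{m_w\ge3}(m_w-2).$$
The right side is the number of leaves of the dual tree of $X$, minus $2$. This
is less than $E$, contradicting (\ref{key}).

(4) By (2) we may assume $d\ge3$, so $g\ge7$. We have $N=3g-6$. By (\ref{three}),
$n=3$ and $c=0$, and $Z$ is the closure of a whole stratum of $\Mb_{g,k}$. So as
$C$ varies in $Z'$, each pointed component of its normalization varies in a dense
subset of its moduli space.

Let $v$ satisfy $\varepsilon_v>0$. Then $\mu_v=3$, whence $E\ge3$. Also $i_v=3$,
$d_v\in\{3,6\}$, and all the indices on $Y_v$ are divisible by $3$. Thus
$\varepsilon_v=2$, unless $d_v=6$ and $\sum_{P\in Y_v}e(P)=18$. In the latter case,
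put the three relevant nodes of $X$ at $0,1,\infty$. By Lemma \ref{one} the
pointed curve $Y_v$ has at most $2g_v-4+n_v<3g_v-3+n_v$ moduli, which is
impossible. So $\varepsilon_v=2$.

By (\ref{key}) there must be a second component with $\varepsilon_v>0$. The three
nodes of $C$ lie on both components. So $C$ has just these two components, and
their genera add up to $g-2\ge5$. Each has a map of separable degree at most $2$
to $\PP^1$. But one of them has genus at least $3$, and the general curve of that
genus is not hyperelliptic. \Eproof

\section{A lifting theorem in mixed characteristic}

\subsection{Statement of the lifting theorem}

\begin{Def}\label{datum}
Let $q>1$ be a power of $p$. A {\it Frobenius datum} of degree $q$ consists of a
finite morphism $\varphi:\PP^1_R\to\PP^1_R$ with special fibre $x\mapsto x^q$, and
of $m\ge3$ points $x_1,\dots,x_m\in\PP^1(R)$ with distinct reductions
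$\bar x_1,\dots,\bar x_m$, such that:
\begin{enumerate}[(a)]
\item $\varphi_K$ is unramified outside $\{x_1,\dots,x_m\}$;
\item the ramification index $n_i\ge1$ of $\varphi_K$ at $x_i$ is prime to $p$
and less than $q$.
\end{enumerate}
\end{Def}

The Hurwitz formula gives
\begin{equation}\label{RH}
\sum_{i=1}^m n_i=2q-2+m .
\end{equation}

\begin{The}\label{lift}
Let $(\varphi,x_1,\dots,x_m)$ be a Frobenius datum of degree $q$. Choose integers
$a_i\ge0$ and $g_i\ge n_i+2a_i$, and put $g=\sum g_i$ and $d=q+\sum a_i$. There is
an irreducible closed subset of $\prod_iM_{g_i,1,k}$, of dimension at least
$N+3-m$, with the following property. For each of its points, the stable curve
obtained by attaching the $m$ pointed curves to $\PP^1_k$ at
$\bar x_1,\dots,\bar x_m$ belongs to $\cGb(k)$.
\end{The}

We will need the following standard facts. Let $U$ be an affine nodal curve over
$k$ and $z:U\to\Af^1_k$ a finite morphism, \'etale outside a finite set $\Sigma$.
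Consider the deformations of the pair $(U,z)$, the target being fixed, over the
local artinian $R$-algebras with residue field $k$.

\begin{Pro}\label{defo}
This functor is pro-represented by $R[[s_1,\dots,s_b]]$, where $b$ is the length
of $\Omega_{U/\Af^1}$. It is formally smooth over the product of the deformation
functors of the nodes of $U$. Any two deformations are uniquely isomorphic over
$U\setminus\Sigma$.
\end{Pro}

\Proof The morphism $z$ is a local complete intersection and is generically
\'etale, and $U$ is reduced. So its cotangent complex is $\Omega_{U/\Af^1}$, a
module of finite length and of projective dimension at most $1$. Hence
$\Ext^j(\Omega_{U/\Af^1},\OO_U)$ vanishes for $j=0,2$. For $j=1$ it has length $b$,
by local duality. The first assertion follows from \cite{Il}, III.2.1. The second
holds because $z$ extends to any deformation of the affine scheme $U$. The third
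is the uniqueness of infinitesimal liftings of \'etale morphisms. \Eproof

\subsection{Construction of the tails}

Fix $i$ and write $n=n_i$. Choose coordinates $x$ and $y$ over $R$ on the source
and the target, centred at $x_i$ and $\varphi(x_i)$. Then
$\varphi=\sum_{j\ge n}c_jx^j$, where $c_j\in R$, $c_n\ne0$, $\nu(c_j)>0$ for $j<q$,
and $\nu(c_q)=0$. Choose $\rho_i\in R$ with
$$\nu(\rho_i)=\max_{j>n}\frac{\nu(c_n)-\nu(c_j)}{j-n}>0 ,$$
and put
$$\gamma_i=c_n\rho_i^{\,n},\qquad x=\rho_iu,\qquad y=\gamma_iz .$$

\begin{Lem}\label{tail}
The series $z(u)=\varphi(\rho_iu)/\gamma_i$ is a restricted power series over $R$.
Its reduction is a polynomial $P_i$ with $\deg P_i>n$ and $P_i'=nu^{n-1}$.
\end{Lem}

\Proof By the choice of $\rho_i$, the coefficients of $z(u)$ are integral and tend
to $0$. The coefficient of $u^n$ is $1$, and some later coefficient is a unit. The
derivative $\varphi'$ has no pole in the residue disc of $x=0$, and no zero there
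except possibly $0$. Hence $\varphi'\in nc_nx^{n-1}(1+xR[[x]])$, which gives the
formula for $P_i'$. \Eproof

As $n$ is prime to $p$, the polynomial $P_i$ is \'etale outside $u=0$.

\begin{Lem}\label{pairs}
For every $h\ge n$ there are $2h$ distinct nonzero elements
$u_1,u_1',\dots,u_h,u_h'$ of $k$ with $P_i(u_j)=P_i(u_j')$ for all $j$, such that
every polynomial $F$ of degree at most $n$ satisfying $F(u_j)=F(u_j')$ for all
$j$ is constant.
\end{Lem}

\Proof Let $F$ be nonconstant of degree at most $n$. If $F$ were constant on
infinitely many fibres of the separable map $P_i$, it would belong to $k(P_i)$,
hence to $k[P_i]$. This is impossible since $\deg P_i>n$. We can therefore choose
the pairs one after another, in different general fibres, so that each lowers by
one the dimension of the space of solutions, until only the constants remain.
This takes $n$ steps. The other pairs are taken in further general fibres.
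\Eproof

Take $h=g_i-2a_i$. On the projective line with coordinate $u$, identify $u_j$ with
$u'_j$ for each $j$. Then attach $a_i$ projective lines with coordinate $z$, each at
three points, a point $u$ being glued to the point $z=P_i(u)$. We choose these
$3a_i$ points nonzero, different from the $u_j,u_j'$, and with distinct images under
$P_i$. Let $T_i$ be the resulting curve, marked at the point $\infty_i$ where
$u=\infty$. It is a stable pointed curve of genus $g_i$ with $g_i+a_i$ nodes.

Let $U_i\subset T_i$ be the complement of the points at infinity of all the
components. We have a finite morphism $z:U_i\to\Af^1_k$, given by $P_i$ on the first
component and by the identity on the others. It is \'etale outside the set
$\Sigma_i$ formed by the nodes and the point $u=0$. At $u=0$, the module
$\Omega_{U_i/\Af^1}$ has length $n_i-1$. At a node the complete local ring is
$k[[z]][w]/(w(w-z))$ after translating $z$, and the length is $2$, also when $p=2$.
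The total length is thus $b_i=n_i-1+2g_i+2a_i$. By (\ref{RH}),
\begin{equation}\label{sumb}
\sum_i b_i=2g+2d-2 .
\end{equation}

By Proposition \ref{defo}, a deformation of $(U_i,z)$ over a $k$-algebra glues
canonically with the trivial deformation of $T_i\setminus\Sigma_i$. It therefore
gives a deformation of $(T_i,\infty_i)$.

\begin{Pro}\label{KS}
The induced map from first order deformations of $(U_i,z)$ to first order
deformations of $(T_i,\infty_i)$ has rank at least $b_i-1$.
\end{Pro}

\Proof Take an element of the kernel and trivialize the corresponding
deformation of $(T_i,\infty_i)$. The function $z$ becomes $z+\epsilon F$, with
$F\in H^0(U_i,\OO)$, and our element depends linearly on $F$. Over
$T_i\setminus\Sigma_i$ we now have two trivializations. They differ by a vector
field $\xi$ which vanishes at $\infty_i$, and $F=\xi(z)$ on $U_i\setminus\Sigma_i$.

On the first component, $dz=n_iu^{n_i-1}du$ has a pole of order $n_i+1$ at
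$\infty_i$. So $F$ is there a polynomial of degree at most $n_i$. It takes the same
value at $u_j$ and $u_j'$, and is constant by Lemma \ref{pairs}. On each of the other
components $F$ is a polynomial of degree at most $2$, which takes this constant
value at three points. Thus $F$ is constant on $U_i$, and the kernel has dimension
at most $1$. \Eproof

\subsection{Proof of Theorem \ref{lift}}

We first construct a nodal curve over $R$. Blow up the source $\PP^1_R$ of
$\varphi$ along the ideal $(x,\rho_i)$ at each $\bar x_i$. The special fibre is now
a central line with $m$ other lines attached at the $\bar x_i$. The $i$-th of these
has coordinate $u$ and meets the central line at $u=\infty$. By Hensel's lemma, the
pairs of Lemma \ref{pairs} lift to pairs of sections on which $z(u)$, and hence
$\varphi$, takes the same value. Identify the two sections of each pair.

Next take, for each $i$, $a_i$ copies of the blow-up of the target $\PP^1_R$ along
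$(y,\gamma_i)$. The exceptional line of each copy has coordinate $z$. Lift the three
points chosen for this copy to sections $\tilde u$, and glue each $\tilde u$ to the
section $z=z(\tilde u)$ of the copy.

All these sections are disjoint and lie in the smooth loci. We obtain a flat
projective nodal curve $\cC_0$ over $R$, with connected fibres of genus $g$, and a
morphism $f_0:\cC_0\to\PP^1_R$ of degree $q+\sum a_i=d$. The special fibre consists of
the central line, the curves $T_i$ attached to it at $\infty_i$, and $\sum a_i$ lines
each meeting the rest in one point. Each $U_i$ is open in the special fibre, and on
the formal completion of $\cC_0$ along $U_i$ the map $f_0$ is given by
$y=\gamma_iz$.

We now deform $\cC_0$. Let $A=R[[\mathbf s]]$ pro-represent the product of the
deformation functors of the pairs $(U_i,z)$. It has $\sum b_i$ variables, which we
choose so that $\mathbf s=0$ is the $R$-point defined by $\cC_0$. Over
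$U_i\setminus\Sigma_i$, the universal deformation is uniquely isomorphic, compatibly
with $z$, to the base change of $\cC_0$. So the universal deformations glue with the
base change of $\cC_0\setminus\bigcup\Sigma_i$ to a formal curve over $A$. The maps
$y=\gamma_iz$ glue with $f_0$ to a morphism from this formal curve to $\PP^1_A$. An
ample sheaf on the closed fibre lifts, since this fibre is a curve. By
Grothendieck's existence theorem we get a projective nodal curve $\cC$ over $A$ and
a morphism $\cC\to\PP^1_A$ of degree $d$.

The generic fibre of $\cC$ is smooth. Indeed, the nodes lying in the $U_i$ have
nonzero smoothing parameters by Proposition \ref{defo}, and the other nodes have
parameters $\rho_i$ or $\gamma_i$. So the stable model of $\cC$ defines a morphism
from $\Spec A$ to $\Mb_g$ whose generic point maps into $G_{g,d,\QQ}$. Its image
therefore lies in $\cGb$.

Restrict this morphism to $\Spec k[[\mathbf s]]$. There the parameters $\rho_i$ and
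$\gamma_i$ vanish, and the stable model contracts the $\sum a_i$ extra lines. What
remains is the constant curve $(\PP^1_k,\bar x_1,\dots,\bar x_m)$ with deformations
of the $(T_i,\infty_i)$ attached. These deformations are generically smooth, by
Proposition \ref{defo}. By Proposition \ref{KS} and (\ref{sumb}), the
Kodaira--Spencer map of $\Spec k[[\mathbf s]]\to\prod\Mb_{g_i,1,k}$ has rank at least
$$\sum_i(b_i-1)=2g+2d-2-m=N+3-m .$$
The Zariski closure of its image thus has at least this dimension. The
intersection of this closure with $\prod M_{g_i,1,k}$ is the required set. \Eproof

\section{Existence of exceptional components}

Let us say that the pair $(q,m)$ is {\it realized} if the configurations
$(\bar x_1,\dots,\bar x_m)$ of the Frobenius data of degree $q$, for some fixed
indices $n_1,\dots,n_m$, are dense in $M_{0,m}(k)$. For $m=3$ one datum suffices.
If $(q,m)$ is realized, so is $(q,m+1)$, since one can add any point with a new
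reduction and give it the index $1$. The appendices prove the following.

\begin{Lem}\label{real}
The pair $(4,3)$ is realized if $p=2$. The pairs $(3,4)$ and $(9,3)$ are realized
if $p=3$. The pair $(p,3)$ is realized if $p\ge5$.
\end{Lem}

\begin{Pro}\label{bad}
Let $(q,m)$ be realized with indices $n_i$, and let $d\ge q$. Let $g_1,\dots,g_m$
be integers with sum $g$, such that $g_1\ge n_1+2(d-q)$ and $g_i\ge n_i$ for $i>1$.
Then there is an exceptional component whose general member is a projective line
with $m$ smooth tails of genera $g_1,\dots,g_m$. In particular there is an
exceptional component whenever $g\ge2d-2+m$.
\end{Pro}

\Proof Consider the gluing map
$$M_{0,m,k}\times\prod_iM_{g_i,1,k}\longrightarrow\Mb_{g,k},$$
which has finite fibres, and let $W$ be the inverse image of $\cGb_k$. Apply
Theorem \ref{lift} with $a_1=d-q$ and $a_i=0$ for $i>1$. It shows that the fibres of
$W\to M_{0,m,k}$ have dimension at least $N+3-m$ over a dense set. So $\dim W\ge N$.
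By (\ref{RH}) we have $g\ge2d-2+m$, and Lemma \ref{red} gives the component.
Conversely, (\ref{RH}) shows that integers $g_i$ as in the statement exist whenever
$g\ge 2d-2+m$. \Eproof

\noindent{\it Proof of Theorem \ref{main}:}
By Lemma \ref{real} and Proposition \ref{bad}, there is an exceptional component in
each case of the table. A triple outside the table satisfies one of the conditions
(1)--(4) of Proposition \ref{good}. We conclude by Lemma \ref{red} when $g\ge2d-2$;
the case $g\le2d-2$ was treated at the start of Section 2.1. \Eproof

\noindent{\it Proof of Corollary \ref{examples}:}
For $p=3$, take $q=d=3$, $m=4$ and $g_i=n_i=2$. Then $g=8$ and $N=17$, which is the
dimension of $M_{0,4}\times M_{2,1}^4$. For $p=2$, take $q=d=4$, $m=3$ and
$g_i=n_i=3$. Then $g=9$ and $N=21$, which is the dimension of $M_{3,1}^3$. In both
cases the exceptional component is therefore the closure of the whole stratum. By
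Section 2.1, all its points are reductions of curves in $\cG_\QQ$, and it is not
contained in $\Gb_{g,d,k}$. \Eproof

\noindent{\it Proof of Theorem \ref{count}:}
Put $q=4$ if $p=2$, and $q=p$ otherwise. Then $d\ge q$, and $(q,m)$ is realized for
every $m\ge4$. Fix $m$. The number of unordered collections $\{g_1,\dots,g_m\}$
allowed in Proposition \ref{bad} is at least $Cg^{m-1}$ for large $g$, with $C>0$
independent of $g$. Different collections give different components, since the
general members have different topological types. As $m$ is arbitrary, the theorem
follows. \Eproof

\begin{Rem}\label{remAO}
The complete Hurwitz scheme of \cite{AO} is a closure, in a space of stable maps
over $\ZZ$, of a Hurwitz scheme of characteristic $0$. Take the simply branched
covers of $\PP^1$ of degree $d$ and genus $g$, with $(g,d,p)$ in the table of
Theorem \ref{main}. Over $\ZZ_{(p)}$ this closure is proper and dominates $\cGb$.
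So its fibre at $p$ has an irreducible component on which every source curve is
singular.
\end{Rem}

\appendix
\section{Computation in characteristic different from 3}

Put $q=4$ if $p=2$, and $q=p$ if $p\ge5$. Let
$$\varphi(x)=x^{q-1}\,\frac{(q-2)x-q}{(q-2)-qx}.$$
If $p\ge5$, the numerator and the denominator reduce to $-2x^q$ and $-2$. If $p=2$,
we have $\varphi=x^3(x-2)/(1-2x)$, and they reduce to $x^4$ and $1$. In both cases
$\varphi$ extends to a finite endomorphism of $\PP^1_R$ with special fibre
$x\mapsto x^q$. One computes
$$\varphi'(x)=-\,\frac{q(q-1)(q-2)\,x^{q-2}(x-1)^2}{\bigl((q-2)-qx\bigr)^2}.$$
The finite pole of $\varphi$ is simple, and its pole at infinity has order $q-1$. So
the critical points are $0,1,\infty$, with indices $q-1,\,3,\,q-1$. These indices are
prime to $p$ and less than $q$. Hence $(q,3)$ is realized.

\section{Computation in characteristic 3}

Let $r\in k\setminus\FF_3$, and let $\alpha\in R$ lift $r(1-r)$. The function
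$$\varphi(x)=\frac{x^2(x+3\alpha)}{1+3x}$$
has degree $3$ and reduces to $x^3$. Its derivative is
$$\varphi'(x)=\frac{3x\bigl(2x^2+(1+3\alpha)x+2\alpha\bigr)}{(1+3x)^2}.$$
The quadratic factor reduces to $-(x-r)(x-1+r)$. So $\varphi$ has four critical
points of index $2$, with distinct reductions $0$, $\infty$, $r$ and $1-r$. Their
cross-ratio $(1-r)/r$ takes infinitely many values. Hence $(3,4)$ is realized.

Finally, the function
$$\varphi(x)=x^7\,\frac{5x^2-15x+12}{12x^2-15x+5}$$
has degree $9$ and reduces to $x^9$. Its derivative is
$$\varphi'(x)=\frac{420\,x^6(x-1)^4}{(12x^2-15x+5)^2}.$$
It has indices $7,\,5,\,7$ at $0,1,\infty$, and by the Hurwitz formula there is no
other critical point. Hence $(9,3)$ is realized. This completes the proof of Lemma
\ref{real}.

\begin{thebibliography}{99}

\bibitem{AO} D.~Abramovich and F.~Oort, \emph{Stable maps and Hurwitz schemes in
mixed characteristics}, Contemp. Math. \textbf{276} (2001), 89--100.

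\bibitem{ABBR} O.~Amini, M.~Baker, E.~Brugall\'e and J.~Rabinoff, \emph{Lifting
harmonic morphisms I: metrized complexes and Berkovich skeleta}, Res. Math. Sci.
\textbf{2} (2015), Art.~7.

\bibitem{ACG} E.~Arbarello, M.~Cornalba and P.~Griffiths, \emph{Geometry of
algebraic curves}, vol.~II, Springer, 2011.

\bibitem{BT} U.~Brezner and M.~Temkin, \emph{Lifting problem for minimally wild
covers of Berkovich curves}, J. Algebraic Geom. \textbf{29} (2020), 123--166.

\bibitem{CH} M.~Cornalba and J.~Harris, \emph{Divisor classes associated to
families of stable varieties, with applications to the moduli space of curves},
Ann. Sci. \'Ecole Norm. Sup. \textbf{21} (1988), 455--475.

\bibitem{HM} J.~Harris and D.~Mumford, \emph{On the Kodaira dimension of the
moduli space of curves}, Invent. Math. \textbf{67} (1982), 23--88.

\bibitem{He} Y.~Henrio, \emph{Arbres de Hurwitz et automorphismes d'ordre $p$ des
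disques et des couronnes $p$-adiques formels}, preprint, 2000.

\bibitem{Il} L.~Illusie, \emph{Complexe cotangent et d\'eformations I}, Lecture
Notes in Math. \textbf{239}, Springer, 1971.

\bibitem{Ka} I.~Kausz, \emph{A discriminant and an upper bound for $\omega^2$ for
hyperelliptic arithmetic surfaces}, Compositio Math. \textbf{115} (1999), 37--69.

\bibitem{KL} S.~Kleiman and D.~Laksov, \emph{On the existence of special
divisors}, Amer. J. Math. \textbf{94} (1972), 431--436.

\bibitem{Kn} F.~Knudsen, \emph{The projectivity of the moduli space of stable
curves III}, Math. Scand. \textbf{52} (1983), 200--212.

\bibitem{Ma} S.~Maugeais, \emph{Espace de modules des courbes hyperelliptiques
stables et une in\'egalit\'e de Cornalba-Harris-Xiao}, arXiv preprint, July 2001.

\bibitem{Os1} B.~Osserman, \emph{Deformations of covers, Brill--Noether theory,
and wild ramification}, Math. Res. Lett. \textbf{12} (2005), 483--491.

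\bibitem{Os2} B.~Osserman, \emph{Rational functions with given ramification in
characteristic $p$}, Compositio Math. \textbf{142} (2006), 433--450.

\bibitem{Ra} M.~Raynaud, \emph{Sp\'ecialisation des rev\^etements en
caract\'eristique $p>0$}, Ann. Sci. \'Ecole Norm. Sup. \textbf{32} (1999), 87--126.

\bibitem{We} S.~Wewers, \emph{Construction of Hurwitz spaces}, thesis, Essen, 1998.

\bibitem{Xi} G.~Xiao, \emph{Fibered algebraic surfaces with low slope}, Math. Ann.
\textbf{276} (1987), 449--466.

\end{thebibliography}

\end{document}
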